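\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\ml}{\mathcal L}
\newcommand{\md}{\mathcal D}
\newcommand{\mc}{\mathcal C}
\newcommand{\mo}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short existence proof for a thin film with surfactant]{A short proof of global existence for a thin film with insoluble surfactant and gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escher, Hillairet, Lauren\c cot, and Walker on global nonnegative weak solutions for a thin film carrying insoluble surfactant. It uses one polynomial Galerkin approximation and no regularization, and it covers all initial data of finite energy.
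\end{abstract}

\maketitle

\section{Introduction}

A surfactant that is unevenly distributed on a thin viscous film makes the surface tension nonuniform. This sets the liquid in motion, and the flow in turn carries the surfactant along. Suppose that the surfactant is insoluble, that gravity acts, and that capillary and van der Waals forces are negligible. The lubrication model of Jensen and Grotberg \cite{JG} for the film height $h$ and the surfactant concentration $\Gamma$ is then
\begin{align}
\partial_t h&=\partial_x\Big(\frac{Gh^3}{3}\,\partial_xh-\frac{h^2}{2}\,\partial_x\sigma(\Gamma)\Big),\label{eqh}\\
\partial_t\Gamma&=\partial_x\Big(\frac{Gh^2}{2}\,\Gamma\,\partial_xh+\big(D-h\Gamma\sigma'(\Gamma)\big)\,\partial_x\Gamma\Big)\label{eqg}
\end{align}
in $Q_\infty$, where $Q_T:=(0,T)\times(0,L)$, together with
\begin{equation}\label{data}
\partial_xh=\partial_x\Gamma=0\ \text{ on }(0,\infty)\times\{0,L\},\qquad (h,\Gamma)(0)=(h_0,\Gamma_0).
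\end{equation}
The positive constants $G$ and $D$ measure gravity and surface diffusion. Our hypothesis on the surface tension is
\begin{equation}\label{sigma}
\sigma\in\mc^1([0,\infty)),\qquad 0<\sigma_0\le-\sigma'\le\sigma_\infty .
\end{equation}
The energy of the system is
\[
\ml(h,\Gamma):=\int_0^L\Big(\frac G2\,h^2+\phi(\Gamma)\Big)dx,\qquad
\phi''(r)=-\frac{\sigma'(r)}r,\quad\phi(1)=\phi'(1)=0 .
\]
Since $\sigma_0\le r\phi''(r)\le\sigma_\infty$, the function $\phi$ is continuous, convex, and nonnegative on $[0,\infty)$, and $\phi(r)/r\to\infty$ as $r\to\infty$. For the same reason $\phi'$ is a $\mc^1$-diffeomorphism from $(0,\infty)$ onto $\RR$.

Escher, Hillairet, Lauren\c cot, and Walker \cite{EHLW} proved that \eqref{eqh}--\eqref{data} has global nonnegative weak solutions. Variants with capillarity are treated in \cite{GW,EHLW2}, and data near a flat state in \cite{BG}. The proof in \cite{EHLW}, the only one known to us, smooths the coupling by means of four auxiliary elliptic problems. It solves the smoothed system locally by Amann's quasilinear theory, continues the solution by $L_\infty$- and $W_2^1$-estimates, and finally identifies the limits of the auxiliary functions.

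A standard alternative for systems of this kind is to take the derivatives of the energy density, the entropy variables, as unknowns \cite{BDPS,Ju}. The general existence theorems of \cite{Ju,BPS} concern unknowns with values in a bounded set, so they do not apply here. Their proofs add a regularizing term to control the entropy variables, discretize in time or in space-time, and use the Leray--Schauder theorem. It is also known that Galerkin approximation in entropy variables preserves the energy law \cite{HFM,Eg}; see \cite{AL} for a related construction. The scheme closest to ours is that of Egger \cite[Sections~3 and~7]{Eg}, who derives the energy law for a given discrete solution and leaves convergence aside.

Our purpose is to show that, with global polynomials, such a scheme needs neither regularization nor time discretization. We look for
\[
h=\max\{u,0\},\qquad \Gamma=(\phi')^{-1}(v),
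\]
where $u$ and $v$ are polynomials in $x$. A nonzero polynomial has only finitely many zeros. This has two consequences: the scheme is an ordinary differential equation, even though $h$ may vanish on intervals, and the bounds on mass and energy keep its solution in a compact set. The energy inequality is therefore the only differential inequality in the proof, and the approximate fluxes have exactly the form of the true ones. The ansatz is that of entropy-based moment closures \cite{Le}. Both it and the use of null zero sets (the pseudo-Haar property) are familiar from the static moment problems of Borwein and Lewis \cite{BL}. The energy and the form of its dissipation are taken from \cite{EHLW}.

We prove the following result.

\begin{theorem}\label{main}
Let $D,G>0$ and assume \eqref{sigma}. Let $h_0,\Gamma_0\in L_1(0,L)$ be nonnegative with $\ml(h_0,\Gamma_0)<\infty$. Then there are nonnegative functions $h,\Gamma$ with $(h,\Gamma)(0)=(h_0,\Gamma_0)$ such that, for every $T>0$,
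\begin{gather*}
h\in L_\infty(0,T;L_2(0,L))\cap L_5(0,T;\mc^{1/5}([0,L])),\qquad h^{5/2},\sqrt\Gamma\in L_2(0,T;W_2^1(0,L)),\\
\Gamma\in L_\infty(0,T;L_1(0,L))\cap L_2(0,T;\mc([0,L])),\qquad\partial_x\sigma(\Gamma)\in L_1(Q_T),\\
j_f:=-\frac25\sqrt{\frac G3}\,\partial_x(h^{5/2})+\sqrt{\frac{3h}{4G}}\,\partial_x\sigma(\Gamma)\in L_2(Q_T),\\
j_s:=-\frac G5\,\partial_x(h^{5/2})+\sqrt h\,\partial_x\sigma(\Gamma)\in L_2(Q_T).
\end{gather*}
They solve \eqref{eqh}--\eqref{data} weakly: for $\psi\in W_\infty^1(0,L)$, the integrals on the left below are locally absolutely continuous on $[0,\infty)$, and
\begin{align}
\frac d{dt}\int_0^Lh\,\psi\,dx&=\sqrt{\frac G3}\int_0^L h^{3/2}j_f\,\partial_x\psi\,dx,\label{weakh}\\
\frac d{dt}\int_0^L\Gamma\,\psi\,dx&=\int_0^L\big(-D\,\partial_x\Gamma+\sqrt h\,\Gamma j_s\big)\,\partial_x\psi\,dx.\label{weakg}
\end{align}
Moreover, for every $t\ge0$,
\begin{gather}
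\|h(t)\|_1=\|h(0)\|_1,\qquad\|\Gamma(t)\|_1=\|\Gamma(0)\|_1,\label{mass}\\
\ml(h(t),\Gamma(t))+\int_0^t\md(h(s),\Gamma(s))\,ds\le\ml(h(0),\Gamma(0)),\label{energy}
\end{gather}
where
\begin{equation}\label{diss}
\begin{split}
2\md(h,\Gamma):={}&G\|j_f\|_2^2+\|j_s\|_2^2+\frac{G^2}{75}\|\partial_x(h^{5/2})\|_2^2\\
&+\frac14\|\sqrt h\,\partial_x\sigma(\Gamma)\|_2^2+8\sigma_0D\|\partial_x\sqrt\Gamma\|_2^2 .
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~1.1]{EHLW}, with the same constants in \eqref{diss}. That theorem assumes in addition that $\sigma\in\mc^3$, that $\sigma(0)>0$, and that the data lie in $W_2^2(0,L)$ and satisfy a boundary condition. (A remark there relaxes the assumption on the data to $W_2^1(0,L)$.)
\end{remark}

In Section~\ref{sec:gal} we solve the Galerkin problem, and in Section~\ref{sec:lim} we let the degree tend to infinity. The appendix states three textbook results used along the way. No result of the papers discussed above is needed.

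\section{A Galerkin problem}\label{sec:gal}

Call a pair $(h,\Gamma)$ of nonnegative functions on $(0,L)$ \emph{admissible} if $h^{5/2}$ and $\sqrt\Gamma$ belong to $W_2^1(0,L)$. For such a pair, put
\begin{equation}\label{XYZ}
X:=\frac{2G}5\,\partial_x(h^{5/2}),\qquad Z:=\partial_x\sqrt\Gamma,\qquad
Y:=\sqrt h\,\partial_x\sigma(\Gamma)=2\sqrt{h\Gamma}\,\sigma'(\Gamma)\,Z,
\end{equation}
the last equality being the chain rule. Then $\sqrt{G/3}\,j_f=Y/2-X/3$ and $j_s=Y-X/2$. Hence the fluxes in \eqref{weakh} and \eqref{weakg} are
\begin{equation}\label{flux}
F_f:=h^{3/2}\Big(\frac Y2-\frac X3\Big),\qquad
F_s:=\sqrt h\,\Gamma\Big(Y-\frac X2\Big)-2D\sqrt\Gamma\,Z,
\end{equation}
and expanding the squares in \eqref{diss} gives
\begin{equation}\label{diss2}
\md(h,\Gamma)=\int_0^L\Big(\frac{X^2}3-XY+Y^2+4\sigma_0DZ^2\Big)dx .
\end{equation}

Let $\PP_n$ be the space of real polynomials on $[0,L]$ of degree at most $n$. Write $r_+:=\max\{r,0\}$ and $g:=(\phi')^{-1}$, so that $g\in\mc^1(\RR)$, $g'>0$, $g(-\infty)=0$, and $g(\infty)=\infty$. To each element of the open set
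\[
\mo_n:=\big\{(u,v)\in\PP_n\times\PP_n:\ \max\nolimits_{[0,L]}u>0\big\}
\]
we attach the admissible pair
\begin{equation}\label{ansatz}
h:=u_+,\qquad\Gamma:=g(v).
\end{equation}
Since $\partial_xv=\phi''(\Gamma)\,\partial_x\Gamma=-\partial_x\sigma(\Gamma)/\Gamma$, this pair satisfies
\begin{equation}\label{chain}
X=Gh^{3/2}\,\partial_xu,\qquad Y=-\sqrt h\,\Gamma\,\partial_xv,\qquad 2|\sigma'(\Gamma)|\,Z=\sqrt\Gamma\,\partial_xv .
\end{equation}

\begin{theorem}\label{galerkin}
Every point of $\mo_n$ is the initial value of a curve $(u,v)\in\mc^1([0,\infty);\mo_n)$ for which the pair \eqref{ansatz} satisfies \eqref{weakh} and \eqref{weakg} for all $\psi\in\PP_n$, as well as \eqref{mass} and \eqref{energy}.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Local existence}

Consider a $\mc^1$-curve $(u,v)$ in $\mo_n$. At any time $t$, the difference quotients in time of $u_+$ are bounded, and they converge to $\mathbf 1_{\{u>0\}}\partial_tu$ outside the finitely many zeros of $u(t)$. We may thus differentiate under the integral sign, and \eqref{weakh}, \eqref{weakg} for $\psi\in\PP_n$ become
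\begin{equation}\label{ode}
\begin{aligned}
\int_0^L\mathbf 1_{\{u>0\}}\,\partial_tu\,\psi\,dx&=\int_0^LF_f\,\partial_x\psi\,dx,\\
\int_0^Lg'(v)\,\partial_tv\,\psi\,dx&=\int_0^LF_s\,\partial_x\psi\,dx .
\end{aligned}
\end{equation}
The weights $\mathbf 1_{\{u>0\}}$ and $g'(v)$ are nonnegative, and each is positive on some interval. Their Gram matrices in a fixed basis of $\PP_n$ are therefore invertible. These matrices depend continuously on $(u,v)\in\mo_n$. For the first one this follows by dominated convergence, because $u_k\to u$ implies $\mathbf 1_{\{u_k>0\}}\to\mathbf 1_{\{u>0\}}$ outside the zeros of $u$. The right-hand sides of \eqref{ode} are continuous in $(u,v)$ by \eqref{flux} and \eqref{chain}.

So \eqref{ode} is an ordinary differential equation with a continuous vector field on $\mo_n$. Peano's theorem (Lemma~\ref{peano}) provides a solution with the given initial value on an interval $[0,T_*)$, and $T_*=\infty$ if this solution stays in a compact subset of $\mo_n$.

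\subsection{Global existence}

The choice $\psi=1$ gives \eqref{mass} on $[0,T_*)$. Next, at a fixed time $t$, take $\psi=Gu(t)$ in the first equation of \eqref{ode} and $\psi=v(t)$ in the second. As $\phi'(\Gamma)=v$, we obtain from \eqref{flux}, \eqref{chain}, and \eqref{diss2} that
\begin{align*}
\frac d{dt}\ml(h,\Gamma)&=\int_0^L\big(GF_f\,\partial_xu+F_s\,\partial_xv\big)\,dx\\
&=\int_0^L\Big[X\Big(\frac Y2-\frac X3\Big)-Y\Big(Y-\frac X2\Big)-4D|\sigma'(\Gamma)|Z^2\Big]dx\le-\md(h,\Gamma).
\end{align*}
Thus \eqref{energy} holds on $[0,T_*)$ too. The following observation turns these two facts into a bound on $u$ and $v$.

\begin{lemma}\label{confine}
Let $b:\RR\to[0,\infty)$ and $\Phi:[0,\infty)\to[0,\infty)$ be continuous, with $b(-\infty)=0$, $b(\infty)=\infty$, and $\Phi(r)/r\to\infty$ as $r\to\infty$. For all $m,E>0$, the set
\[
K:=\Big\{w\in\PP_n:\ \int_0^Lb(w)\,dx=m,\ \int_0^L\Phi(b(w))\,dx\le E\Big\}
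\]
is compact.
\end{lemma}

\begin{proof}
The set is closed. If it is unbounded, there are $w_k\in K$ such that $\|w_k\|_\infty\to\infty$ and $w_k/\|w_k\|_\infty$ converges to a nonzero polynomial $w$. On $\{w>0\}$ we have $b(w_k)\to\infty$, so this set is null by Fatou's lemma. The set $\{w=0\}$ is finite. Hence $w<0$ a.e., and $b(w_k)\to0$ a.e. Vitali's theorem (Lemma~\ref{ui}(ii)) now gives $m=\|b(w_k)\|_1\to0$, a contradiction.
\end{proof}

Apply the lemma to $u$ with $b(r)=r_+$ and $\Phi(r)=Gr^2/2$, and to $v$ with $b=g$ and $\Phi=\phi$. In each case $m$ is the initial mass, which is positive, and $E$ is the initial energy. By \eqref{mass} and \eqref{energy}, the solution stays in the product of the two compact sets. This product lies in $\mo_n$, since $\|u_+\|_1>0$ on it. Therefore $T_*=\infty$, and Theorem~\ref{galerkin} is proved.\qed

\section{Existence of weak solutions}\label{sec:lim}

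We first choose integers $n_k\to\infty$ and points of $\mo_{n_k}$ whose attached pairs $(h_{0,k},\Gamma_{0,k})$ satisfy
\begin{equation}\label{init}
(h_{0,k},\Gamma_{0,k})\to(h_0,\Gamma_0)\ \text{ in }L_1(0,L)^2,\qquad\ml(h_{0,k},\Gamma_{0,k})\to\ml(h_0,\Gamma_0).
\end{equation}
To see that this is possible, suppose first that $h_0$ and $\Gamma_0$ take values in $[1/R,R]$ for some $R>1$. By mollification and the Weierstrass theorem, $h_0$ and $\phi'(\Gamma_0)$ are a.e.\ limits of uniformly bounded sequences of polynomials, and \eqref{init} follows by dominated convergence. For general data, the truncations to $[1/R,R]$ converge in $L_1$ and in energy as $R\to\infty$. This is again dominated convergence, since truncation moves values towards $1$ and so does not increase $\phi$. A diagonal choice gives \eqref{init}.

Let $(h_k,\Gamma_k)$ be the pairs that Theorem~\ref{galerkin} provides for these data. The associated quantities are denoted by $X_k$, $F_{f,k}$, $\ml_k$, $\md_k$, and so on. By \eqref{mass}, \eqref{energy}, and \eqref{init}, there is $M>0$ such that
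\begin{equation}\label{bound}
\|h_k(t)\|_1+\|\Gamma_k(t)\|_1+\ml_k(t)+\int_0^t\md_k(s)\,ds\le M\qquad\text{for all }k\text{ and }t\ge0.
\end{equation}
We let $(\rho_k,F_k)$ stand for either $(h_k,F_{f,k})$ or $(\Gamma_k,F_{s,k})$. Then
\begin{equation}\label{integrated}
\int_0^L\big(\rho_k(t)-\rho_k(0)\big)\psi\,dx=\int_{Q_t}F_k\,\partial_x\psi\,dx\,ds,\qquad\psi\in\PP_{n_k},\ t\ge0 .
\end{equation}
Below, $T>0$ is arbitrary, and $C$ denotes constants that depend only on $M,L,G,D,\sigma_0,\sigma_\infty$.

\subsection{Uniform estimates}

\begin{lemma}\label{static}
Every admissible pair with $\|h\|_1+\|\Gamma\|_1\le M$ satisfies
\[
\|h\|_{\mc^{1/5}}^5+\|\Gamma\|_{W_1^1}^2+\|h\|_6^6+\|\Gamma\|_3^3\le C\big(1+\md(h,\Gamma)\big).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|\partial_x\Gamma\|_1\le2\sqrt M\,\|\partial_x\sqrt\Gamma\|_2$ and, for $x<y$,
\begin{equation}\label{holder}
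|h(x)-h(y)|^5\le|h^{5/2}(x)-h^{5/2}(y)|^2\le|x-y|\int_x^y|\partial_x(h^{5/2})|^2\,dz .
\end{equation}
Since $\min h$ and $\min\Gamma$ are at most $M/L$, these inequalities and \eqref{diss} bound $\|h\|_{\mc^{1/5}}^5$, $\|\Gamma\|_{W_1^1}^2$, and $\|\Gamma\|_\infty^2$ by $C(1+\md)$. Finally, $\|h\|_6^6\le M\|h\|_\infty^5$ and $\|\Gamma\|_3^3\le M\|\Gamma\|_\infty^2$.
\end{proof}

By \eqref{diss} and \eqref{bound}, the sequences $X_k$, $Y_k$, $Z_k$ are bounded in $L_2(Q_T)$. By Lemma~\ref{static} and \eqref{bound}, $h_k$ is bounded in $L_6(Q_T)$ and $\Gamma_k$ in $L_3(Q_T)$. Young's inequality shows that each of the functions
\begin{equation}\label{coeff}
h_k^{5/2},\qquad h_k^{3/2},\qquad\sqrt{\Gamma_k},\qquad\sqrt{h_k}\,\Gamma_k,\qquad\sqrt{h_k\Gamma_k}\,\sigma'(\Gamma_k)
\end{equation}
is at most $C(1+h_k^{5/2}+\Gamma_k^{5/4})$ in absolute value. These five sequences are therefore bounded in $L_{12/5}(Q_T)$. By \eqref{flux} and H\"older's inequality,
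\begin{equation}\label{fluxbound}
(F_k)_k\ \text{ is bounded in }L_{12/11}(Q_T).
\end{equation}

\subsection{Convergence}

The next lemma is of Aubin--Lions type. We prove it directly, in the spirit of Rossi and Savar\'e \cite{RS}.

\begin{lemma}\label{conv}
There are nonnegative functions $h$ and $\Gamma$ such that, along a subsequence,
\begin{align}
(h_k(t),\Gamma_k(t))&\rightharpoonup(h(t),\Gamma(t))&&\text{in }L_1(0,L)^2\text{ for every }t\ge0,\label{weakt}\\
(h_k,\Gamma_k)&\to(h,\Gamma)&&\text{a.e.\ in }Q_\infty.\label{ae}
\end{align}
\end{lemma}

\begin{proof}
Fix a monomial $\psi$. For large $k$, the functions $t\mapsto\int_0^L\rho_k(t)\psi\,dx$ are bounded in $\mc^{1/12}([0,T])$ by \eqref{bound}, \eqref{integrated}, and \eqref{fluxbound}. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which they converge locally uniformly on $[0,\infty)$, for all monomials and both choices of $\rho_k$. For fixed $t$, the energy bound in \eqref{bound} and Lemma~\ref{ui}(i) make $(\rho_k(t))_k$ relatively weakly sequentially compact in $L_1(0,L)$. All its weak limit points have the same moments, so they coincide. This proves \eqref{weakt}. The limit $\rho$ is nonnegative, and it is measurable by Lemma~\ref{pettis}.

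Now set
\[
r_k(t):=\frac{\|\rho_k(t)-\rho(t)\|_1^2}{1+\md_k(t)}\le\frac{4M^2}{1+\md_k(t)} .
\]
We claim that $r_k(t)\to0$ for every $t$. Otherwise $r_k(t)\ge\delta>0$ along a subsequence, and $\md_k(t)$ is bounded along it. By Lemma~\ref{static}, this subsequence of $\rho_k(t)$ is bounded in $\mc^{1/5}([0,L])$ or in $W_1^1(0,L)$. Both spaces embed compactly in $L_1(0,L)$, so it converges strongly to its weak limit $\rho(t)$. This contradicts $r_k(t)\ge\delta$.

By the Cauchy--Schwarz inequality, \eqref{bound}, and dominated convergence,
\[
\|\rho_k-\rho\|_{L_1(Q_T)}^2\le(T+M)\int_0^Tr_k(t)\,dt\longrightarrow0 .
\]
A further subsequence thus satisfies \eqref{ae}.
\end{proof}

\subsection{Passing to the limit in \eqref{integrated}}

The five sequences \eqref{coeff} converge a.e.\ and are bounded in $L_{12/5}(Q_T)$. By Lemma~\ref{ui}, they converge strongly in $L_2(Q_T)$ to the corresponding functions of $(h,\Gamma)$. Since $X_k$ and $Z_k$ are bounded in $L_2(Q_T)$, it follows that $h^{5/2}$ and $\sqrt\Gamma$ belong to $L_2(0,T;W_2^1(0,L))$. So $(h(t),\Gamma(t))$ is admissible for a.e.\ $t$, and we may define $X,Y,Z,F_f,F_s$ from it by \eqref{XYZ} and \eqref{flux}. Then
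\begin{equation}\label{weakXYZ}
(X_k,Y_k,Z_k)\rightharpoonup(X,Y,Z)\quad\text{in }L_2(Q_T)^3 .
\end{equation}
Indeed, these sequences are bounded, so it suffices to identify their limits as distributions. For $X_k$ and $Z_k$ this is immediate. The sequence $Y_k=2\sqrt{h_k\Gamma_k}\,\sigma'(\Gamma_k)\,Z_k$ is the product of a strongly and a weakly convergent sequence in $L_2(Q_T)$, and hence tends to $Y$ weakly in $L_1(Q_T)$.

In the same way, \eqref{flux} and \eqref{weakXYZ} give $F_{f,k}\rightharpoonup F_f$ and $F_{s,k}\rightharpoonup F_s$ in $L_1(Q_T)$. The limits lie in $L_{12/11}(Q_T)$ by \eqref{fluxbound}. From \eqref{init} and \eqref{weakt} we get $(h,\Gamma)(0)=(h_0,\Gamma_0)$, and \eqref{integrated} yields
\[
\int_0^L(h(t)-h_0)\psi\,dx=\int_{Q_t}F_f\,\partial_x\psi\,dx\,ds,\qquad
\int_0^L(\Gamma(t)-\Gamma_0)\psi\,dx=\int_{Q_t}F_s\,\partial_x\psi\,dx\,ds
\]
for every $t\ge0$ and every polynomial $\psi$. By density these identities hold for all $\psi\in W_{12}^1(0,L)$, and in particular for $\psi\in W_\infty^1(0,L)$. This proves \eqref{weakh} and \eqref{weakg}, and $\psi=1$ gives \eqref{mass}.

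\subsection{The energy inequality}

On nonnegative pairs in $L_1(0,L)^2$, the functional $\ml$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. By \eqref{diss}, $\int_0^t\md\,ds$ is a sum of squared $L_2(Q_t)$-norms of fixed linear combinations of $X,Y,Z$. Hence \eqref{weakt}, \eqref{weakXYZ}, Theorem~\ref{galerkin}, and \eqref{init} give, for every $t\ge0$,
\[
\ml(h(t),\Gamma(t))+\int_0^t\md(h,\Gamma)\,ds\le\liminf_{k\to\infty}\Big(\ml_k(t)+\int_0^t\md_k\,ds\Big)\le\ml(h_0,\Gamma_0).
\]
This is \eqref{energy}.

It remains to read off the regularity. From \eqref{mass} and \eqref{energy} we have $\Gamma\in L_\infty(0,T;L_1(0,L))$, $h\in L_\infty(0,T;L_2(0,L))$, and $j_f,j_s\in L_2(Q_T)$. Lemma~\ref{static}, applied at a.e.\ time, gives
\[
h\in L_5(0,T;\mc^{1/5}([0,L])),\qquad\Gamma\in L_2(0,T;W_1^1(0,L))\subset L_2(0,T;\mc([0,L])).
\]
In particular, $\partial_x\sigma(\Gamma)=\sigma'(\Gamma)\,\partial_x\Gamma\in L_1(Q_T)$. Measurability in these spaces follows from Lemma~\ref{pettis}; note that, by \eqref{holder}, $h(t)$ lies for a.e.\ $t$ in the little H\"older subspace of $\mc^{1/5}([0,L])$, which is separable. Theorem~\ref{main} is proved.\qed

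\appendix
\section{Auxiliary results}

The first statement is Peano's theorem with the continuation principle \cite[Chapter~II, Sections~2 and~3]{Ha}.

\begin{lemma}\label{peano}
Let $\mo\subset\RR^N$ be open, $f:\mo\to\RR^N$ continuous, and $y_0\in\mo$. Then $y'=f(y)$, $y(0)=y_0$ has a noncontinuable solution $y\in\mc^1([0,T_*);\mo)$ with $T_*>0$. If its range lies in a compact subset of $\mo$, then $T_*=\infty$.
\end{lemma}

The second combines the de la Vall\'ee Poussin criterion with the theorems of Dunford--Pettis and Vitali \cite[Sections~4.5 and~4.7]{Bo}.

\begin{lemma}\label{ui}
Let $U\subset\RR^N$ be open and bounded, and let $\Phi:[0,\infty)\to[0,\infty)$ be continuous with $\Phi(r)/r\to\infty$ as $r\to\infty$. Suppose that $\sup_k\int_U\Phi(|f_k|)\,dx<\infty$. Then:
\begin{itemize}
\item[(i)] $(f_k)_k$ is relatively weakly sequentially compact in $L_1(U)$;
\item[(ii)] if $f_k\to0$ a.e., then $f_k\to0$ in $L_1(U)$.
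\end{itemize}
In particular, a sequence that converges a.e.\ and is bounded in $L_p(U)$ for some $p>2$ converges in $L_2(U)$.
\end{lemma}

The third is Pettis' measurability theorem \cite[Section~1.1]{HNVW}, applied with the moments as a separating family of functionals.

\begin{lemma}\label{pettis}
Let $B$ be a separable Banach space continuously embedded in $L_1(0,L)$, and let $\rho(t)\in B$ for a.e.\ $t\in(0,T)$. If $t\mapsto\int_0^L\rho(t)\psi\,dx$ is measurable for every polynomial $\psi$, then $\rho$ is strongly measurable with values in $B$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{Bo} V.~I. Bogachev, \emph{Measure Theory}, Vol.~I, Springer, 2007.

\bibitem{BL} J.~M. Borwein and A.~S. Lewis, \emph{Duality relationships for entropy-like minimization problems}, SIAM J. Control Optim. \textbf{29} (1991), 325--338.

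\bibitem{BPS} M.~Braukhoff, I.~Perugia, and P.~Stocker, \emph{An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization}, SIAM J. Numer. Anal. \textbf{60} (2022); arXiv:2006.13069.

\bibitem{BG} G.~Bruell and R.~Granero-Belinch\'on, \emph{On a thin film model with insoluble surfactant}, J. Differential Equations \textbf{268} (2020); arXiv:1908.06406.

\bibitem{BDPS} M.~Burger, M.~Di~Francesco, J.-F. Pietschmann, and B.~Schlake, \emph{Nonlinear cross-diffusion with size exclusion}, SIAM J. Math. Anal. \textbf{42} (2010), 2842--2871.

\bibitem{Eg} H.~Egger, \emph{Structure preserving approximation of dissipative evolution problems}, Numer. Math. \textbf{143} (2019); arXiv:1804.08648.

\bibitem{EHLW} J.~Escher, M.~Hillairet, Ph.~Lauren\c cot, and Ch.~Walker, \emph{Global weak solutions for a degenerate parabolic system modeling the spreading of insoluble surfactant}, Indiana Univ. Math. J. \textbf{60} (2011); arXiv:1006.5780.

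\bibitem{EHLW2} J.~Escher, M.~Hillairet, Ph.~Lauren\c cot, and Ch.~Walker, \emph{Weak solutions to a thin film model with capillary effects and insoluble surfactant}, Nonlinearity \textbf{25} (2012); arXiv:1109.6762.

\bibitem{GW} H.~Garcke and S.~Wieland, \emph{Surfactant spreading on thin viscous films: nonnegative solutions of a coupled degenerate system}, SIAM J. Math. Anal. \textbf{37} (2006), 2025--2048.

\bibitem{Ha} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

\bibitem{HFM} T.~J.~R. Hughes, L.~P. Franca, and M.~Mallet, \emph{A new finite element formulation for computational fluid dynamics: I}, Comput. Methods Appl. Mech. Engrg. \textbf{54} (1986), 223--234.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach Spaces}, Vol.~I, Springer, 2016.

\bibitem{JG} O.~E. Jensen and J.~B. Grotberg, \emph{Insoluble surfactant spreading on a thin viscous film: shock evolution and film rupture}, J. Fluid Mech. \textbf{240} (1992), 259--288.

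\bibitem{Ju} A.~J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity \textbf{28} (2015); arXiv:1403.5419.

\bibitem{Le} C.~D. Levermore, \emph{Moment closure hierarchies for kinetic theories}, J. Stat. Phys. \textbf{83} (1996), 1021--1065.

\bibitem{RS} R.~Rossi and G.~Savar\'e, \emph{Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 395--431.

\end{thebibliography}
\end{document}
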